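# Hierarchical Bayesian Persuasion: Importance of a Third Action

Claude

*Autonomous unpublished manuscript*

We study a report that travels up a chain of intermediaries, each of whom commits to a way of garbling it before it reaches a decision maker. Mahzoon (2022) showed, for special classes of binary decisions, that a few pivotal intermediaries determine the outcome, and asked whether this extends to other decisions. We show that it does not. With two actions, for any finite state space and any preferences, an equilibrium is found by linear programming, and the number of intermediaries who pin it down is at most the number of states. With three actions, the problem is PSPACE-complete, even for three states, a fixed prior, and a decision maker with quadratic loss. It is hard even to distinguish chains in which every equilibrium is almost fully revealing from chains in which every equilibrium is almost uninformative. Moreover, a constant fraction of an arbitrarily long chain can be pivotal. The three-action results require no tie-breaking rule.

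## 1 Introduction

Suppose the findings of an engineer reach the CEO only through several layers of management, and each manager may blur what she was told. In one firm, the CEO must approve or reject a project. In another, he must expand it, scale it back, or leave it alone. Can an observer who knows everyone's preferences predict what the CEO will learn? Is it enough to look at a few key managers? Does the third option change the answers?

We address these questions in the hierarchical persuasion model of Mahzoon (2022). That paper describes equilibrium by recursively defined incentive constraints and solves them for two classes of binary-action games. In both, a few pivotal players determine the outcome, however long the chain. Its first open question is whether a few relevant intermediaries can still be singled out when the decision is not binary. A positive answer would reduce long hierarchies to short ones.

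We first complete the binary-action theory for finite state spaces. For arbitrary preferences, the recursion has a closed form, and a hierarchy of $n$ players is solved by at most $n+1$ linear programs (Proposition 1 and Corollary 1).

Our main result, Proposition 2, shows that a third action destroys this structure. We fix three states, three actions, the prior, and a quadratic loss for the receiver. Predicting whether he learns almost everything or almost nothing is then PSPACE-hard, that is, as hard as evaluating quantified Boolean formulas. Conversely, an approximate equilibrium can always be computed in polynomial space. So, unless P = PSPACE, no efficiently checkable condition on preferences tells us whether information gets through. The construction also answers the question about pivotal players without any complexity assumption. In arbitrarily long chains, a constant fraction of the intermediaries can each be indispensable (Corollary 2).

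The intuition is the following. An intermediary is tempted only by distortions that her superiors would let through. The more they tolerate, the more she is tempted, and the fewer reports she relays unchanged. Each intermediary can therefore reverse the effect of those above her. With two actions, these reversals do not accumulate. With three, they accumulate without limit and can reproduce the alternating moves of a combinatorial game.

**Related Literature.** The model extends Kamenica and Gentzkow (2011). The recursive formulation is due to Mahzoon (2022) and, independently, Arieli, Babichenko and Sandomirskiy (2022). The latter solve the one-intermediary case by constrained concavification. They also observe that a second intermediary can help the sender by removing deviations of the first, and our construction iterates this effect. Neither paper determines the complexity of the recursion. Mylovanov and Zapechelnyuk (2024) study a single garbling player. Li and Norman (2021) study senders who successively add information, and Ambrus, Azevedo and Kamada (2013) study chains without commitment.

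Explicitly given single-sender problems are linear programs (Dughmi and Xu, 2016). Hardness is known for simultaneous senders (Hossain et al., 2024) and for multilevel linear programs (Jeroslow, 1985). In those reductions the dimension of the outcome grows with the instance, whereas our outcome is always a $3\times3$ matrix. We reduce from the subset-sum game of Fearnley and Jurdziński (2015), who build on Travers (2006). The idea of storing a hard instance in the exponentially many breakpoints of a low-dimensional value function appears, for timed games, in Fearnley, Ibsen-Jensen and Savani (2020).

Section 2 presents the model and Section 3 the solution concept. Sections 4 and 5 treat two and three actions. Section 6 concludes. The longer proofs are in the appendices.

## 2 Model

The state space $\Omega$ and the action space $\mathcal A$ are finite, and the common prior $p$ has full support. There are $n$ players (she) and a receiver $R=n+1$ (he), with utilities $u_i(\omega,a)$. Player 1 is the sender and players $2,\dots,n$ are intermediaries.

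As in Mahzoon (2022, Corollary 2), messages are action recommendations. An *experiment* is a stochastic matrix $x=(x(a|\omega))$, with rows indexed by states and columns by actions. Player 1 chooses an experiment $\pi_1$. Then each $i=2,\dots,n+1$ observes the earlier choices and chooses a stochastic $\mathcal A\times\mathcal A$ matrix $\pi_i$. For the receiver, this matrix is his plan of action.

Player $i$ *receives* $\pi_1\cdots\pi_{i-1}$ and *hands on* $\pi_1\cdots\pi_i$. Player 1 receives the identity matrix on $\Omega$. The *outcome* is $y=\pi_1\cdots\pi_{n+1}$, and payoffs are
$$U_i(y)=\sum_{\omega,a}p(\omega)\,y(a|\omega)\,u_i(\omega,a).$$
Every affine function of $y$ has this form for some $u_i$, so we specify players by their functions $U_i$.

We write $y\preceq x$, and call $y$ a *garbling* of $x$, if $y=xM$ for a stochastic matrix $M$. A *sub-hierarchy* is obtained by dismissing some intermediaries and keeping the order of the others. In computational statements, all numbers are rational and written in binary.

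## 3 Equilibrium

**Definition 1.** For $\delta\ge0$, a *$\delta$-equilibrium* is a strategy profile such that, at every history, the mover gains at most $\delta$ by choosing another matrix. An *equilibrium* is a $0$-equilibrium, that is, a subgame perfect equilibrium. It is *simple* if each $i\ge2$, including the receiver, chooses the identity matrix whenever that is optimal.

The game has perfect information, compact choice sets and continuous payoffs, so an equilibrium exists (Harris, 1985).

Fix a $\delta$-equilibrium. Let $O_i(x)$ be the set of outcomes of continuation play from histories at which $i$ receives $x$, and let $O_i=\bigcup_xO_i(x)$.

**Lemma 1.** Let $i\le n$ and $y\in O_i(\hat x)$. Then $y\preceq\hat x$ and $y\in O_{i+1}$. For every experiment $x\preceq\hat x$, and in particular for every $x\preceq y$, some $y'\in O_{i+1}(x)$ satisfies $U_i(y)\ge U_i(y')-\delta$.

**Proof**: The first two claims follow from the definitions. For the last, consider the deviation in which player $i$ hands on $x$. ∎

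Following Mahzoon (2022) and Arieli et al. (2022), let $\Gamma_{n+2}$ be the set of all experiments and define, for $i=n+1,\dots,2$,
$$\Gamma_i=\{x\in\Gamma_{i+1}: U_i(x)\ge U_i(y)\text{ for all }y\in\Gamma_{i+1}\text{ with }y\preceq x\}.$$
Section 4 uses the following version of their characterization.

**Lemma 2.** If all $\Gamma_i$ are closed, then simple equilibria exist, and their outcomes are exactly the maximizers of $U_1$ on $\Gamma_2$.

**Proof**: We show by backward induction that simple continuation equilibria exist, and that each has $O_i\subseteq\Gamma_i$ and $O_i(x)=\{x\}$ for $x\in\Gamma_i$. Given this for $i+1$, a player $i$ who receives $x$ can induce exactly the outcomes in $\{y\in\Gamma_{i+1}:y\preceq x\}$. This set is nonempty and compact. Her maximizers lie in $\Gamma_i$ because $\preceq$ is transitive. If $x\in\Gamma_i$, the identity is optimal and yields $x$. Finally, player 1 can induce exactly $\Gamma_2$. ∎

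## 4 Binary-Action Games

Let $\mathcal A=\{0,1\}$, and identify an experiment with the vector $x\in[0,1]^\Omega$ of probabilities of recommending action 1. Normalize $U_i(\mathbf 0)=0$, so that $U_i$ is linear, and put $G_i=U_i(\mathbf 1)$. Label the actions so that the last nonzero number among $G_2,\dots,G_{n+1}$, if there is one, is negative.

Call $l\in\{2,\dots,n+1\}$ a *skeptic* if $G_l<0$. A skeptic is *pivotal at $x$* if $U_l(x)=0$.

**Proposition 1. (Two Actions)** An experiment $x$ belongs to $\Gamma_i$ if and only if, for every $j\ge i$,

a. $U_j(x)\ge0$, and

b. either $U_j(x)\ge G_j$ or some skeptic $l>j$ is pivotal at $x$.

*Everyone must weakly prefer the report to action 0. A player who would rather always recommend action 1 must be held in check by a pivotal skeptic above her.*

**Proof**: We use backward induction; the case $i=n+2$ is vacuous. Assume the claim for $i+1$. By the labeling, $\mathbf 0\in\Gamma_{i+1}$. Let $x\in\Gamma_{i+1}$. Its garblings are the vectors $y=\alpha x+\beta(\mathbf 1-x)$ with $\alpha,\beta\in[0,1]$, and
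$$U_j(y)=\alpha U_j(x)+\beta\,(G_j-U_j(x)).$$

Suppose (a) and (b) hold for $j=i$, and let $y\in\Gamma_{i+1}$ be a garbling of $x$. If $U_i(x)\ge G_i$, then $U_i(y)\le U_i(x)$. Otherwise some skeptic $l>i$ is pivotal, and $0\le U_l(y)=\beta G_l$ forces $\beta=0$. Again $U_i(y)\le U_i(x)$. Hence $x\in\Gamma_i$.

If (a) fails for $i$, she prefers $\mathbf 0$. If (b) fails for $i$, then every $j>i$ has $U_j(x)\ge\max(0,G_j)$, with $U_j(x)>0$ if $j$ is a skeptic. For small $\beta>0$, the garbling $y=x+\beta(\mathbf 1-x)$ satisfies the same inequalities. Thus $y\in\Gamma_{i+1}$, and $U_i(y)>U_i(x)$. ∎

**Corollary 1.** With two actions, an equilibrium outcome can be computed by solving at most $n+1$ linear programs. Some equilibrium outcome is the unique solution of $|\Omega|$ equations from the list
$$x(\omega)=0,\quad x(\omega)=1,\quad U_j(x)=0,\quad U_j(x)=G_j\qquad(\omega\in\Omega,\ j\ge2),$$
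so it is pinned down by at most $|\Omega|$ intermediaries. In particular, one set of at most $(2n+2|\Omega|)^{|\Omega|}$ experiments contains an equilibrium outcome of every sub-hierarchy.

**Proof**: Classify the points of $\Gamma_2$ by their last pivotal skeptic, if any. Then $\Gamma_2$ is the union of the polytope $\{U_j\ge\max(0,G_j)\text{ for }j\ge2\}$ and, for each skeptic $l$, the polytope
$$\{U_l=0,\quad U_j\ge0\text{ for }j\ge2,\quad U_j\ge G_j\text{ for }j>l\}.$$
The same description shows that every $\Gamma_i$ is closed. Apply Lemma 2 and choose an optimal vertex. Exchanging the action labels leaves the list of equations unchanged, which gives the last claim. ∎

## 5 Ternary-Action Games

Call a hierarchy *ternary* if
$$\Omega=\mathcal A=\{-1,0,1\},\qquad p=(\tfrac25,\tfrac15,\tfrac25),\qquad u_R(\omega,a)=-(a-\omega)^2.$$
An uninformed receiver takes action 0. Call an outcome *revealing* if $a=\omega$ with probability at least $0.99$, and *silent* if $a=0$ with probability at least $0.99$.

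**Proposition 2. (Three Actions)**

a. Given a ternary hierarchy and $\delta>0$, it is PSPACE-hard to distinguish the case in which every $\delta$-equilibrium outcome is revealing from the case in which every $\delta$-equilibrium outcome is silent. This holds even if $u_1=u_R$.

b. For any hierarchy and any $\delta>0$, a $\delta$-equilibrium outcome can be computed in polynomial space.

*Predicting a hierarchy with three actions is PSPACE-complete, even when the sender and the receiver agree completely.*

Part (a) covers exact equilibria under every tie-breaking rule. It also covers the equilibria of all games whose utilities are within $\delta/2$ of the constructed ones, since these are $\delta$-equilibria of the constructed game. We prove (a) in Section 5.1 and (b) in Appendix C.

### 5.1 Hierarchies as Programs

Write $|\cdot|$ for the $\ell^1$ norm and let $\Delta_d=\{\xi\in\mathbb R^2_+:|\xi|\le d\}$. For a continuous function $W$ on $\Delta_d$ and $J\subseteq\{1,2\}$, define
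$$S_JW(\xi)=\max\{W(\xi'):\xi'\in\Delta_d,\ \xi'\ge\xi,\ \xi'_j=\xi_j\text{ for }j\notin J\}.$$

**Definition 2.** A *program* starts from integers $D\ge1$ and $0\le T\le D$ and the function
$$W_0(\xi)=\min(T-\xi_1,\ D-T-\xi_2)\quad\text{on }\Delta_D.$$
It then applies $N\ge1$ *instructions*. An instruction consists of a family $\mathcal J$ of subsets of $\{1,2\}$ and an integer $d'$. It replaces the current function $W$ on $\Delta_d$ by
$$W'=-\max_{J\in\mathcal J}S_JW\quad\text{on }\Delta_{d'},\qquad 1\le d'\le d.$$
The family $\mathcal J$ either consists of a single set or equals $\{\{1\},\{2\}\}$. The latter is allowed only when $W$ is nondecreasing. The *value* of the program is $V=W_N(0,0)$.

**Proposition 3. (Simulation)** Given a program and an integer $\tau$ with $|\tau|\le D$, one can construct in polynomial time a ternary hierarchy with $n\le5N+8$, and numbers $\varepsilon,\delta>0$ depending only on $N$ and $D$, such that every $\delta$-equilibrium outcome $y$ has the following properties.

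a. If $V\ge\tau$, then $y$ is revealing and
$$\left|\frac{y(0|1)-y(0|{-1})}{\varepsilon}-4D-V\right|\le\frac14.$$

b. If $V\le\tau-1$, then $y$ is silent.

Only the sender's utility depends on $\tau$. Replacing a family $\{\{1\},\{2\}\}$ by $\{\{2\}\}$ amounts to dismissing one intermediary.

*A few intermediaries can carry out one instruction, and a chain can carry out a whole program.*

**Proof**: See Appendices A and B. ∎

The construction works near full revelation, where garbling essentially just adds errors. The players nearest the receiver confine the errors in recommendation 0 to a concave polygonal curve. Let $\sigma$ be the position on this curve, and let $\xi$ record the errors in the other two recommendations. The experiments that survive the chain built so far are approximately those with $\sigma\le m+W(\xi)$, for a constant $m$.

Along a concave curve, a linear utility can be V-shaped. An intermediary with such a utility relays a point on the left branch only if she cannot reach a better surviving point on the right branch. This reflects the boundary $m+W$ about the bottom of the V and turns $W$ into $-S_JW$.

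**Proof of Proposition 2(a)**: A *subset-sum game* consists of positive integers $h_1,\dots,h_k$, an integer $T$, and quantifiers $Q_j\in\{\exists,\forall\}$. The question is whether
$$Q_1q_1\in\{0,1\}\ \cdots\ Q_kq_k\in\{0,1\}:\quad\textstyle\sum_jq_jh_j=T.$$
This problem is PSPACE-complete (Fearnley and Jurdziński, 2015). In their version, each move selects one of two numbers. Subtracting the smaller number from both and from the target, and deleting trivial moves, gives ours.

Put $d_j=h_1+\dots+h_j$, $d_0=0$ and $D=d_k$. We may assume $k\ge1$ and $0\le T\le D$. Define $V_k(t)=-|t-T|$. Let $V_{j-1}(t)$ be the maximum of $V_j(t)$ and $V_j(t+h_j)$ if $Q_j=\exists$, and their minimum if $Q_j=\forall$. Then $V_0(0)=0$ if the statement is true, and $V_0(0)\le-1$ otherwise.

Say that $W$ *represents* $V_j$ if $W(t,d_j-t)=V_j(t)$ for $0\le t\le d_j$. The initial function represents $V_k$. Suppose $W$ has domain $\Delta_{d_j}$ and represents $V_j$.

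The function $W'=-S_{\{1,2\}}W$ is nondecreasing and equals $-W$ where $|\xi|=d_j$. Hence
$$-\max(S_{\{1\}}W',S_{\{2\}}W')(t,d_{j-1}-t)=\min\big(V_j(t+h_j),V_j(t)\big).\tag{1}$$
So two instructions implement a universal quantifier. The family $\{\emptyset\}$ negates a function. Applying it before and after these two instructions implements an existential quantifier. For $j\ge2$, the last instruction of the round restricts the domain to $\Delta_{d_{j-1}}$. All other instructions keep the domain.

Treating $j=k,\dots,1$ in turn gives a program with $N\le4k$ and $V=V_0(0)$. Apply Proposition 3 with $\tau=0$. The end of Appendix B shows that a sender with utility $u_R$ can be placed in front. ∎

### 5.2 Can a Few Pivotal Intermediaries Be Found?

**Corollary 2.** For every $k\ge1$ there is a ternary hierarchy with $n\le20k+8$ and $k$ marked intermediaries such that:

a. Every equilibrium outcome is revealing. After any nonempty set of marked intermediaries is dismissed, every equilibrium outcome is silent.

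b. With another utility for the sender, the $2^k$ hierarchies obtained by dismissing marked intermediaries have pairwise disjoint sets of equilibrium outcomes. For at least one of them, every sub-hierarchy with the same set of equilibrium outcomes has more than $k/10$ intermediaries.

*With three actions, the number of intermediaries who matter can grow linearly with the length of the chain.*

**Proof**: Take all quantifiers existential, $h_j=2^{j-1}$, and $T=D$. In each round, mark the intermediary whose dismissal replaces $\{\{1\},\{2\}\}$ by $\{\{2\}\}$. By the computation in (1), dismissing her forces $q_j=0$. Dismissing the marked intermediaries of a set $I$ of rounds therefore gives $V=-\sum_{j\in I}2^{j-1}$.

Proposition 3 with $\tau=0$ gives (a). With $\tau=-D$, the integer $V$, and hence $I$, can be read off any equilibrium outcome. So the $2^k$ nonempty outcome sets are disjoint. Since $n\le28k$, the number of sub-hierarchies with at most $k/10$ intermediaries is at most $(280e)^{k/10}<2^k$. This gives (b). ∎

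In particular, the polynomial list of candidate outcomes in Corollary 1 has no counterpart with three actions.

## 6 Conclusion

The reduction of a long hierarchy to a few pivotal members is a property of binary decisions. It holds for every finite state space when there are two actions, and it fails for a standard three-action problem. There, the recursive incentive constraints can encode any polynomial-space computation.

The result has two limits. First, the reduction uses payoffs of very different magnitudes and an exponentially small $\delta$. This is unavoidable unless P = PSPACE: for fixed $\Omega$ and $\mathcal A$, Appendix C computes a $\delta$-equilibrium outcome in time polynomial in the input size and $\max|u_i|/\delta$. Second, the reduction uses three states. We leave open the case of two states and at least three actions.

## Appendix A: Confining Outcomes to a Surface

Let $K=K_04^ND$, where $K_0$ is a sufficiently large fixed integer. The notation $O(\cdot)$ hides absolute constants that do not depend on $K_0$. Put $\bar n=5N+9$ and
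$$\gamma=K^{-3N-10},\qquad\eta=\gamma^{2\bar n+4},\qquad\varepsilon=\eta^2,\qquad\delta=\varepsilon^{4\bar n+10}.$$
These numbers have polynomially many bits. The hierarchy will have $n\le\bar n$. Let $\eta_i=\gamma^{-2(n+1-i)}\eta$, so that $\eta\le\eta_i\le\gamma^4$. We build the chain from the receiver backward, and fix an arbitrary $\delta$-equilibrium of the finished game.

Write $\pm$ for $\pm1$. For an experiment $x$, define the scaled errors
$$s=\frac{x(0|+)}{\varepsilon},\quad r=\frac{x(0|-)}{\varepsilon},\quad\xi_1=\frac{x(+|0)+x(+|-)}{\varepsilon},\quad\xi_2=\frac{x(-|0)+x(-|+)}{\varepsilon}.$$
Put $\sigma=s-r$, $z=(\sigma,\xi_1,\xi_2)$ and $E=s+r+|\xi|$. The experiment $x^0$ that always recommends 0 has $z=0$ and $s=r=1/\varepsilon$.

For $0\le j\le N$, let $b_j=2(N-j)+1$ and $\beta_j=8Dj(j+1)$. Define
$$f(\sigma)=\min_j(\beta_j+b_j\sigma).$$
This concave function has $f(0)=0$, slope $b_j$ on $[8Dj,8D(j+1)]$, and slope at least 1 everywhere. By the choice of $K$,
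$$\sigma\le8D(N+1),\quad r\le f(\sigma)+1,\quad|\xi|\le D\quad\Longrightarrow\quad E\le K/2.\tag{2}$$

Call an experiment

- *null* if $x(a|\omega)\le\varepsilon^3$ for all $\omega$ and all $a\ne0$;
- *accurate* if $E\le K^2$;
- *regular* if it is accurate and $r\le f(\sigma)+\varepsilon$, which implies $\sigma\ge-\varepsilon$;
- a *test* if $1\le\sigma\le8D(N+1)$, $|\xi|\le D$ and $\eta\le f(\sigma)-r\le3\eta$.

Null outcomes are silent and accurate outcomes are revealing. Player $i$ *passes* a test $x$ if every $y\in O_i(x)$ is regular and satisfies $|z(y)-z(x)|\le\eta_i$.

**Lemma 3.**

a. An accurate experiment can be garbled so that $s,r,\xi_1,\xi_2$ increase by any prescribed amounts in $[0,K^2]$, up to errors $O(K^4\varepsilon)$.

b. If $x$ is a test and $y\preceq x$ is regular, then each of $\sigma,r,\xi_1,\xi_2$ is at most $4\eta$ smaller at $y$ than at $x$.

c. Let $y$ be regular. Let $z'=(\sigma',\xi')$ satisfy $\sigma(y)+3\eta\le\sigma'\le8D(N+1)$ and $\xi(y)\le\xi'\in\Delta_D$. Then some $x\preceq y$ has $|z(x)-z'|\le\eta$ and $\eta\le f(\sigma(x))-r(x)\le3\eta$.

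**Proof**: (a) Let $y$ be accurate. Take $M(+,0)$, $M(-,0)$, $M(0,+)$, $M(0,-)$ to be $\varepsilon$ times the four amounts, and let the other off-diagonal entries of $M$ vanish. With $I$ the identity matrix, $yM=y+(M-I)+(y-I)(M-I)$. The last term has entries $O(K^4\varepsilon^2)$.

(b) Write $y=xM$. Both experiments are accurate, so $M(a,a)\ge y(a|a)-K^2\varepsilon\ge1-2K^2\varepsilon$. Hence $y(a|\omega)\ge x(a|\omega)M(a,a)\ge x(a|\omega)-2K^4\varepsilon^2$ for $a\ne\omega$. Thus $r,\xi_1,\xi_2$ fall by at most $O(K^4\varepsilon)$. Moreover, $f(\sigma(y))\ge r(y)-\varepsilon\ge f(\sigma(x))-4\eta$, and $f$ has slope at least 1.

(c) Put $r'=f(\sigma')-2\eta$ and $s'=\sigma'+r'$. Then $r'\ge r(y)$ and $s'\ge s(y)$. Apply (a) with target $(s',r',\xi')$. ∎

For an experiment $x$, let
$$L_i(a,a')=\sum_\omega p(\omega)\,x(a|\omega)\,[u_i(\omega,a)-u_i(\omega,a')]$$
be the loss of $i$ from relabeling recommendation $a$ as $a'$. Then
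$$U_i(x)-U_i(xM)=\sum_{a\ne a'}M(a,a')L_i(a,a').\tag{3}$$
Say that $i$ *obeys* $x$ if $L_i(a,a')\ge\varepsilon^2$ whenever $a$ has positive probability and $a'\ne a$.

Every payoff function below has coefficients $O(K/\varepsilon)$ on the entries of $x$. Consequently $|L_i|\le\varepsilon^{-2}$, and every null $y$ has $|U_i(y)-U_i(x^0)|\le\varepsilon$.

**Lemma 4.**

a. If $i\le n$ and $y\in O_i$, then $U_i(y)\ge U_i(x^0)-\varepsilon^4$.

b. If all $j\ge i$ obey $x$, then every $y\in O_i(x)$ gives every player a payoff within $\varepsilon^3$ of her payoff from $x$.

**Proof**: (a) Suppose player $i$ hands on $x^0$. The receiver's payoff is then $-\frac45-\Pr(a\ne0)$, so $\Pr(a\ne0)\le\delta$. By Lemma 1 and (3), $U_i(y)\ge U_i(x^0)-\delta\varepsilon^{-2}-\delta$.

(b) At a history where $j\ge i$ receives $x$, write $M=\pi_j\cdots\pi_{n+1}$. Let $\lambda_j$ be the supremum, over such histories, of the total off-diagonal mass of $M$ in the rows that $x$ uses. Put $\lambda_{n+2}=0$. Comparison with the identity matrix gives, by (3),
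$$\varepsilon^2\lambda_j\le\delta+\varepsilon^{-2}\lambda_{j+1}.$$
Hence $\lambda_i\le(n+1)\varepsilon^{-4(n+1)}\delta\le\varepsilon^5$. Apply (3) again. ∎

The players nearest the receiver, listed from him backward, are the following.

- The *anchor*, player $n$, has $U=-x(0|+)-x(0|-)+10K\varepsilon\,U_R(x)$.
- For $j=0,\dots,N$, *gatekeeper* $j$ has
$$U=\varepsilon\beta_jx(0|0)+b_jx(0|+)-(1+b_j)x(0|-)+K\,[x(+|+)-x(+|0)-x(+|-)].$$
- The *auditor* has $U=-|\xi|-2K\varepsilon(s+r)$.
- The *pusher* has $U=r-2s-|\xi|=-2\sigma-r-|\xi|$.

For gatekeeper $j$,
$$L(0,-)=\varepsilon\,[\beta_jx(0|0)+b_j\sigma-r].\tag{4}$$

**Lemma 5.**

a. The auditor and everyone after her obey every $x$ with $E\le K$ and $r\le f(\sigma)-\eta$.

b. The gatekeepers, the anchor and the receiver obey every experiment obtained from an accurate one by relabeling recommendation $0$ as $-$.

**Proof**: In both parts, the entries are within $O(K^2\varepsilon)$ of those of a reference matrix. It is the identity in (a), and the identity with $0$ relabeled as $-$ in (b). At either reference matrix, the receiver's relevant losses are at least $1/5$. So at the given experiment they are at least $1/6$.

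For the anchor, $L(a,a')\ge10K\varepsilon/6$ if $a\ne0$. In (a), also $L(0,a')\ge10K\varepsilon/6-K\varepsilon$.

For a gatekeeper, all relevant losses other than (4) are at least $3/2$ at the reference matrix, and so remain at least 1. The loss (4) matters only in (a), where it is at least $\varepsilon(\eta-K^2\varepsilon)\ge\varepsilon^2$.

For the auditor, $L(\pm,0)\ge2K(1-K\varepsilon)-|\xi|\ge1$. Her other losses are at least $1/\varepsilon-2K$. ∎

**Lemma 6.** If $i$ is the auditor or an earlier player, every $y\in O_i$ is null or regular.

**Proof**: By Lemma 1, $y$ is a continuation outcome for the auditor and for everyone after her. All scaled errors in this proof are those of $y$. Put $w=\max(y(+|+),y(-|-))$. Lemma 4(a) for the auditor gives
$$|\xi|\le2K\,[2-y(0|+)-y(0|-)]+\varepsilon^4\le2K(2w+\varepsilon|\xi|)+\varepsilon^4.$$
So $|\xi|\le5Kw+2\varepsilon^4$. If $w\le\varepsilon^3$, then $y$ is null. Assume from now on that $w>\varepsilon^3$, so that $|\xi|\le6Kw$.

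We first show that $y$ is accurate. The anchor and the receiver treat the two signs symmetrically, so suppose $w=y(+|+)$. Obtain $x$ from $y$ by relabeling a fraction $\zeta=w/10$ of recommendation $0$ as $+$. By Lemma 1, $U_n(y)\ge U_n(xM)-\delta$ for some $\delta$-best reply $M$ of the receiver to $x$. Such a reply satisfies
$$M(\pm,0)L_R(\pm,0)\le\delta,\qquad U_R(xM)\ge U_R(x)-\delta\ge U_R(y)-4\zeta-\delta.$$
Let $\mu_a=x(a|+)+x(a|-)$. Then $\mu_+\le2w$, and at $x$,
$$L_R(+,0)\ge\tfrac25w-\tfrac65\varepsilon\xi_1-\tfrac75\zeta\ge\tfrac w4,\qquad L_R(-,0)\ge\tfrac25\mu_--2\varepsilon\xi_2.$$
Therefore
$$(xM)(0|+)+(xM)(0|-)\le\mu_0+M(+,0)\mu_++M(-,0)\mu_-\le(1-\zeta)\varepsilon(s+r)+11\delta+5\varepsilon\xi_2.$$
The anchor's inequality now yields
$$\zeta\varepsilon(s+r)\le13\delta+5\varepsilon\xi_2+40K\varepsilon\zeta.$$
Since $\xi_2\le60K\zeta$ and $\zeta\ge\varepsilon^3/10$, we get $s+r\le341K$. Thus $y$ is accurate.

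Next, gatekeeper $j$ can hand on $y$ with recommendation $0$ relabeled as $-$. By Lemmas 1, 4(b) and 5(b), her loss (4) at $y$ is at least $-\varepsilon^3-\delta$. Hence $r\le\beta_j+b_j\sigma+\varepsilon$ for every $j$, and $y$ is regular. ∎

**Lemma 7.** Let $i$ be the pusher. She passes every test. Every regular $y\in O_i$ with $E\le K/2$ satisfies
$$|r-f(\sigma)|\le K\eta.\tag{5}$$

**Proof**: Let $x$ be a test and $y\in O_i(x)$. By (2) and Lemmas 1, 4(b) and 5(a), $U_i(y)\ge U_i(x)-\eta$. Since $U_i(x^0)=-1/\varepsilon$, the outcome $y$ is not null, so it is regular. The changes in $\sigma,r,\xi_1,\xi_2$ from $x$ to $y$ are each at least $-4\eta$ by Lemma 3(b), while $2\sigma+r+|\xi|$ rises by at most $\eta$. So every change is $O(\eta)$, and she passes $x$.

Suppose now that a regular $y\in O_i$ has $E\le K/2$ and $f(\sigma)-r>K\eta$. Use Lemma 3(a) to raise $r$ by $\eta$ while keeping $s$ and $\xi$ fixed. The resulting experiment satisfies the conditions of Lemma 5(a). Handing it on gains her $\eta-O(K^4\varepsilon)>\delta$, contradicting Lemma 1. ∎

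## Appendix B: Proof of Proposition 3

All remaining players precede the pusher, so their continuation outcomes are null or regular.

**Lemma 8.** Let $x$ be a test and let $y\preceq x$ be regular. On a box containing $z(x)$ and $z(y)$, let $g$ be $K$-Lipschitz and decreasing at rate at least $\gamma$ in each coordinate. If $g(z(y))\ge g(z(x))-O(K\eta_{i+1})$, then $|z(y)-z(x)|\le\eta_i$.

**Proof**: Let $z^\circ$ be the coordinatewise minimum of $z(x)$ and $z(y)$. By Lemma 3(b), $|z^\circ-z(x)|\le12\eta$. So
$$g(z(y))\le g(z(x))+12K\eta-\gamma\,|z(y)-z^\circ|.$$
It follows that $|z(y)-z(x)|=O(K\eta_{i+1}/\gamma)\le\eta_i$. ∎

For $c\in[\gamma,1]^3$ and $\theta\in[0,K]$, the *censor for the inequality $c\cdot z\le\theta$* is a player with
$$U=-c\cdot z-\varepsilon\theta r.$$
Her payoff from $x^0$ is $-\theta$.

**Lemma 9.** Let $i$ be this censor. Every $y\in O_i$ has $c\cdot z(y)\le\theta+\varepsilon$. If player $i+1$ passes a test $x$ with $c\cdot z(x)\le\theta-\gamma$, then so does player $i$.

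**Proof**: The first claim follows from Lemma 4(a) and $r\ge0$. For the second, let $y\in O_i(x)$. Lemma 1 gives
$$-c\cdot z(y)\ge U_i(y)\ge-c\cdot z(x)-3\eta_{i+1}>-\theta+\varepsilon.$$
So $y$ is not null, and Lemma 8 applies with $g(z)=-c\cdot z$. ∎

Every function $W$ or $S_JW$ occurring in the program has absolute value at most $D$ and Lipschitz constant at most $2^N\le K/2$. The first bound is immediate. For the second, $W_0$ is 1-Lipschitz, and we check that $S_J$ at most doubles the Lipschitz constant. Let $\xi+q$ attain $S_JW(\xi)$. For another point $\tilde\xi\in\Delta_d$, take the largest $\lambda\le1$ with $\tilde\xi+\lambda q\in\Delta_d$. Then $(1-\lambda)|q|\le|\tilde\xi-\xi|$, so $\tilde\xi+\lambda q$ is within $2|\tilde\xi-\xi|$ of $\xi+q$.

Let $W$ have domain $\Delta_d$. Say that player $i$ *simulates $W$ at level $m$ with tolerance $\rho$* if:

**(S1)** every non-null $y\in O_i$ satisfies (5), $\xi\in\Delta_d$, and $\sigma\le m+W(\xi)+\rho$;

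**(S2)** she passes every test with $|\xi|\le d-\rho$ and $\sigma\le m+W(\xi)-\rho$.

We arrange that $W_t$, the function after $t$ instructions, is simulated at level $m_t=4D+8D(N-t)$ with tolerance $\rho_t=K^{3t+2}\gamma\le K^{-8}$.

**The initial function.** In front of the pusher, add censors for
$$\sigma+\xi_1+\gamma\xi_2\le m_0+T,\qquad\sigma+\gamma\xi_1+\xi_2\le m_0+D-T,\qquad\gamma\sigma+|\xi|\le D-\rho_0/2.$$
By Lemma 9, every non-null continuation outcome of the front player has $|\xi|\le D$ and $\sigma\le m_0+W_0(\xi)+\varepsilon$. By (2) and Lemma 7, it satisfies (5). This is (S1). A test as in (S2) satisfies all three inequalities with slack at least $\gamma$, so Lemmas 7 and 9 give (S2).

**One instruction.** Suppose the front player $i_0$ simulates $W=W_t$ on $\Delta_d$ at level $m=m_t$ with tolerance $\rho=\rho_t$, where $t<N$. Let the next instruction be $(\mathcal J,d')$. Put
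$$v=m-4D,\qquad m'=m-8D,\qquad\rho'=K^3\rho.$$
The point $v$ is a kink of $f$. Let $b$ be the average of the two slopes there, and define
$$\varphi(\sigma)=b(\sigma-v)-f(\sigma)+f(v).$$
Then $\varphi(\sigma)=|\sigma-v|$ for $|\sigma-v|\le8D$, and $\varphi$ has slope at most $-1$ everywhere to the left of $v$.

For each $J\in\mathcal J$, add a *reader* with
$$U=b(\sigma-v)-r+f(v)-c\cdot\xi,\qquad c_j=\begin{cases}\gamma&\text{if }j\in J,\\K&\text{if }j\notin J.\end{cases}$$
Her payoff from a null outcome is $-1/\varepsilon+O(K)$. On experiments satisfying (5), it is within $K\eta$ of
$$g(z)=\varphi(\sigma)-c\cdot\xi.$$
Write $H=S_JW$. Because $K$ exceeds the Lipschitz constant of $W$,
$$W(\xi')-c\cdot\xi'\le H(\xi)-c\cdot\xi\qquad\text{for all }\xi\le\xi'\text{ in }\Delta_d.\tag{6}$$

**Lemma 10.** Let $i$ be the reader for $J$.

a. If player $i+1$ passes a test $x$ with $|\xi|\le d$ and $\sigma\le m'-H(\xi)-\rho'$, then so does player $i$.

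b. Every non-null $y\in O_i$ with $\sigma\le v$ and $|\xi|\le d-2\rho$ satisfies $\sigma\le m'-H(\xi)+\rho'$.

**Proof**: Since $O_i\subseteq O_{i+1}\subseteq O_{i_0}$, property (S1) applies to all non-null outcomes below.

(a) Let $y\in O_i(x)$. The reader can hand on $x$. So $y$ is not null, and
$$g(z(y))\ge g(z(x))-O(K\eta_{i+1}).\tag{7}$$
Suppose $\sigma(y)\ge v$. By (S1), $\varphi(\sigma(y))\le4D+W(\xi(y))+\rho$. By Lemma 3(b), the coordinatewise minimum of $\xi(x)$ and $\xi(y)$ is within $8\eta$ of $\xi(x)$. Applying (6) to this minimum and to $\xi(y)$ gives
$$g(z(y))\le4D+H(\xi(x))-c\cdot\xi(x)+\rho+O(K\eta).$$
On the other hand, $\varphi(\sigma(x))\ge v-\sigma(x)$ gives
$$g(z(x))\ge4D+H(\xi(x))-c\cdot\xi(x)+\rho'.$$
This contradicts (7). Hence both $\sigma(x)$ and $\sigma(y)$ are below $v$, and Lemma 8 applies.

(b) Write $z(y)=(\sigma,\xi)$, and let $\xi^*$ attain the maximum defining $H(\xi)$. If there are two readers, then $W$ is nondecreasing, and we choose $\xi^*$ with $|\xi^*|=d$. Let $\xi'$ be the point of the segment $[\xi,\xi^*]$ with $|\xi'|=\min(|\xi^*|,d-2\rho)$. Put
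$$z'=(\sigma',\xi'),\qquad\sigma'=m+W(\xi')-2\rho.$$
Since $|\xi'-\xi^*|\le2\rho$ and $c\cdot(\xi^*-\xi)\le\gamma D\le\rho$,
$$g(z')\ge4D+H(\xi)-c\cdot\xi-O(K\rho).\tag{8}$$
We have $\sigma'\ge v+2D$. So Lemma 3(c) provides a test $x\preceq y$ with $|z(x)-z'|\le\eta$. By (S2), player $i_0$ passes $x$.

We claim that every $y'\in O_{i+1}(x)$ is non-null and satisfies $|z(y')-z'|=O(K\rho)$. This is clear if $i+1=i_0$. Otherwise $i+1$ is the other reader. She can hand $x$ on to $i_0$, so $y'$ is not null. By Lemma 3(b), no coordinate of $z(y')$ is more than $5\eta$ below that of $z'$. Also $|\xi(y')|\le d=|\xi'|+2\rho$. Together these give $|\xi(y')-\xi'|=O(\rho)$. Then (S1) gives $\sigma(y')\le\sigma'+O(K\rho)$, which proves the claim.

By Lemma 1, $g(z(y))\ge g(z')-O(K^2\rho)$. With (8), this yields $\varphi(\sigma)\ge4D+H(\xi)-\rho'$. The right side lies in $(0,8D)$ and $\sigma\le v$. Hence $\sigma\le v-4D-H(\xi)+\rho'=m'-H(\xi)+\rho'$. ∎

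In front of the readers, add censors for
$$\sigma+\gamma|\xi|\le m'+2D,\qquad\gamma\sigma+|\xi|\le d'-\rho'/2.$$
We check that the new front player simulates $W'=-\max_{J\in\mathcal J}S_JW$ on $\Delta_{d'}$ at level $m'$ with tolerance $\rho'$.

By Lemma 9, her non-null continuation outcomes have $\sigma\le v$ and $|\xi|\le d'-2\rho$. They inherit (5) from $O_{i_0}$. Lemma 10(b), applied to each reader, gives (S1).

For (S2), take a test with $|\xi|\le d'-\rho'$ and $\sigma\le m'+W'(\xi)-\rho'$. Player $i_0$ passes it because $\sigma\le m'+D\le m-D-\rho$. The readers pass it by Lemma 10(a), and the censors by Lemma 9. This completes the induction.

**The sender.** After $N$ instructions, the front player simulates $W=W_N$ at level $4D$ with tolerance $\rho=\rho_N$. Add player 1, with
$$U_1=\sigma-K|\xi|+\varepsilon\theta r,\qquad\theta=4D+\tau-\tfrac12.$$
Her payoff from $x^0$ is $\theta$. By (S1) and the Lipschitz bound, every non-null $y\in O_1$ satisfies
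$$\sigma\le4D+V+\tfrac K2|\xi|+\rho,\qquad U_1(y)\le\sigma-K|\xi|+\eta.\tag{9}$$

If $V\le\tau-1$, then (9) gives $U_1(y)\le\theta-\frac14$, contradicting Lemma 4(a). So every outcome in $O_1$ is null, which proves part (b).

If $V\ge\tau$, she can hand on a test with $\xi=0$ and $\sigma=4D+V-\rho$. By (S2), her equilibrium payoff is at least $4D+V-2\rho>\theta+\varepsilon$. So the outcome is regular, and therefore revealing. Combining this payoff bound with (9) gives $\frac K2|\xi|\le4\rho$ and $|\sigma-4D-V|\le5\rho$. This proves part (a).

There are $N+4$ players from Appendix A, three initial censors, at most four players per instruction, and the sender. So $n\le5N+8$. Only the sender's utility depends on $\tau$, and each $J\in\mathcal J$ enters only the utility of its own reader. This proves Proposition 3. ∎

**A sender who agrees with the receiver.** Place one more player, with utility $u_R$, in front of the chain. The argument for (b) applies whatever experiment the former sender receives, so the outcome remains null in that case. In case (a), the new sender can hand on the identity and obtain a regular outcome. Her equilibrium payoff is then at least $-4K^2\varepsilon-\delta$, so the equilibrium outcome is revealing.

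## Appendix C: Proof of Proposition 2(b)

Call a stochastic matrix a *grid matrix* if its entries are multiples of $1/Q$. Let $[\cdot]$ round stochastic matrices to grid matrices, leaving grid matrices unchanged, with $\ell^1$ error at most $2|\mathcal A|/Q$ in each row.

Consider the finite game in which everyone chooses a grid matrix $\tilde\pi_i$. Its positions are $\tilde x_1=\tilde\pi_1$ and $\tilde x_i=[\tilde x_{i-1}\tilde\pi_i]$, and its payoffs are $U_i(\tilde x_{n+1})$.

Multiplication by a stochastic matrix does not increase $\ell^1$ distances between rows. So a play $(\pi_i)$ of the original game and the play $([\pi_i])$ of the finite game give payoffs that differ by at most $4(n+1)|\mathcal A|\max|u_i|/Q$. Choose the least positive integer $Q$ that makes this at most $\delta/2$.

Solve the finite game by backward induction with lexicographic tie-breaking. In the original game, let each mover choose the matrix prescribed at the rounded history. A deviation to $\pi_i$ triggers the same later choices as a deviation to $[\pi_i]$, which is unprofitable in the finite game. So it gains at most $\delta$, and the profile is a $\delta$-equilibrium.

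The finite game has depth $n+1$, and its moves and positions have polynomially many bits. Depth-first search therefore finds the equilibrium path in polynomial space. For fixed $\Omega$ and $\mathcal A$, there are only $Q^{O(1)}$ positions and moves at each stage, so dynamic programming gives the time bound stated in Section 6. ∎
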